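\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
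\newcommand{\one}{\mathbf{1}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}

\title{Optimal stability thresholds of hypersurfaces via linear projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the stability threshold of a smooth hypersurface with that of projective space along a linear projection. In dimension $n\ge 2$ and degree $d\ge\max\{n,3\}$ we deduce that (a) the threshold of the hyperplane class is at least $\frac{n(n+1)}{n+d-1}$, and (b) equality holds exactly when there is a generalized Eckardt point. This gives the optimal form of the K-stability of Fano hypersurfaces of index one and two, as expected by Abban and Zhuang. For $d<n$ we obtain a weaker bound, which is asymptotically optimal for each fixed index.
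\end{abstract}

\maketitle

\section{Introduction}

The stability threshold $\delta(X)$ of a Fano variety turns K-stability into a numerical condition: $X$ is K-stable exactly when $\delta(X)>1$ \cite{FO18,BJ20,LXZ22}, and a K-stable Fano manifold carries a K\"ahler--Einstein metric \cite{CDS15,Tia15}. Much effort has gone into checking this inequality for smooth Fano hypersurfaces $X\subseteq\bP^{n+1}$ of degree $d\ge 3$; see \cite[Problem 6]{XZ26}. Write $r=n+2-d$ for the Fano index. The inequality was proved by Fujita \cite{Fuj19} for $r=1$, and by Abban and Zhuang for $r=2$ \cite{AZ22} and for $n\ge r^3$ \cite{AZ23}. Recently K.~Liu and H.~Xu \cite{LX26} treated quartics and the range $n\le 2d$; their paper also covers cubics and gives references for that case.

The actual size of $\delta(X)$ is less well understood. Abban and Zhuang found it for cubic surfaces. They also calculated the local threshold at a \emph{generalized Eckardt point}, that is, a point at which the tangent hyperplane section has multiplicity $d$ (under an extra hypothesis when $d<n$). This led them to expect \cite[\S1]{AZ22} that such a point always computes the global threshold, and that the hypersurfaces containing one are those with the smallest threshold.

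In this paper we prove both statements when $d\ge n$. For index two, the bound $\delta(X)>1$ of \cite[Theorem 1.1]{AZ22} is thereby replaced with the best possible one, which grows linearly with the dimension.

\begin{thm}[see Corollary \ref{cor:fano}]\label{main:index two}
Let $X\subseteq\bP^{n+1}$ be a smooth hypersurface of degree $n\ge3$. Then
\[
\delta(X)\ge\frac{n(n+1)}{4n-2},
\]
with equality if and only if $X$ has a generalized Eckardt point.
\end{thm}

The Fano condition plays no role in the proof, so the general result is stated for the threshold $\delta(H)$ of the hyperplane class. In the Fano case $\delta(H)=r\,\delta(X)$.

\begin{thm}[=Theorem \ref{thm:sharp}]\label{main:sharp}
Let $X\subseteq\bP^{n+1}$ be a smooth hypersurface of dimension $n\ge2$ and degree $d\ge\max\{n,3\}$. Then
\begin{equation}\label{eq:sharp}
\delta(H)\ge\frac{n(n+1)}{n+d-1},
\end{equation}
with equality if and only if $X$ has a generalized Eckardt point. In that case the valuations computing $\delta(H)$ are, up to scaling, exactly the ordinary blowups of these points.
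\end{thm}

For example, the minimum of $\delta(X)$ is $\frac65$ for smooth cubic threefolds, $2$ for quartic threefolds and $\frac{10}{7}$ for quartic fourfolds. It is attained by the Fermat hypersurface in each case. Theorem \ref{main:sharp} may be viewed as the analogue, for stability thresholds, of the sharp bound of Cheltsov and Park \cite{CP02} for log canonical thresholds of hyperplane sections.

For $3\le d<n$ we do not prove \eqref{eq:sharp}. What the method gives there is the following.

\begin{thm}[see Theorem \ref{thm:lower}]\label{main:low degree}
Let $X\subseteq\bP^{n+1}$ be a smooth hypersurface of degree $2\le d\le n$. Then $\delta(H)\ge\frac{d(n+1)}{2d-1}$.
\end{thm}

This is at least $1-\frac{n-d}{2n}$ times the right side of \eqref{eq:sharp}. Hence, for a fixed index $r$, the infimum of $\delta(X)$ is asymptotic to $\frac{n}{2r}$ as $n\to\infty$. The content of Theorem \ref{main:low degree} is quantitative: it gives K-stability only for $n\le 2d-3$, which is within the range of \cite{LX26}.

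\subsection{Overview of the proof}

Let $v$ be a valuation on $X$, let $\pi\colon X\to\bP^n$ be a general linear projection and let $v'$ be the restriction of $v$ to $\bP^n$. We have $(n+1)S(v')\le A(v')=A(v)$ because $\bP^n$ is K-semistable, so it is enough to control the difference $S(v)-S(v')$. Our main estimate (Theorem \ref{thm:projection}) is
\begin{equation}\label{eq:intro}
(n+1)\bigl(S(v)-S(v')\bigr)\le\frac{d-1}{\min\{n,d\}}\,A(v).
\end{equation}

\begin{expl}\label{ex:sharp}
If $v$ is the ordinary blowup of a generalized Eckardt point, the left side of \eqref{eq:intro} is $d-1$ and $A(v)=n$. If $v$ is the order of vanishing along a smooth hyperplane section, the left side is $1-\frac1d$ and $A(v)=1$. Thus the constant in \eqref{eq:intro} is optimal for all $n$ and $d$.
\end{expl}

To prove \eqref{eq:intro}, we use $v'$ to degenerate $\bP^n$ and we pull the degeneration back to $X$. The valuation $v$ becomes one component of the central fibre, and $S(v)-S(v')$ counts the sections with poles along the other components. After cutting down to a surface, in the spirit of the admissible flags of \cite{AZ22}, this count is bounded by an effective resistance in the dual graph of the central fibre. The resistance would be large if two sheets of $\pi$ stayed very close without being joined. Since $X$ is smooth, two very close sheets are in fact joined by a disc in $X$ that projects into a small ball. A Jacobian estimate measures, in terms of $A(v)$, which balls are invisible to the degeneration. A Hardy-type inequality on the dual graph then bounds the resistance.

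Several ingredients have well-known precedents. General projections were used to bound singularities of divisors on hypersurfaces by Pukhlikov \cite{Puk02} and by de Fernex, Ein and Musta\c{t}\u{a} \cite{dFEM03}. Electrical networks on dual graphs appear in the work of Zhang \cite{Zha93}. Since the graded ring of $v'$ need not be finitely generated, we approximate it by an adjoint ring. This combines the multiplier ideal approximation of \cite{BFJ16} with an algebraic version of the regularization in \cite{Ber19}.

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes notation for stability thresholds, models and arcs. Section \ref{sec:projection} proves \eqref{eq:intro}: the degeneration is built in Subsection \ref{sec:model}, the inequality on the dual graph is proved in Subsection \ref{sec:graph}, and sections are counted in Subsection \ref{sec:count}. In Section \ref{sec:application} we deduce the theorems stated above.

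\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}

The ground field is $\bC$. Throughout, $X=\{f=0\}\subseteq\bP^{n+1}$ is a smooth hypersurface of dimension $n\ge2$ and degree $d\ge2$. The letter $H$ denotes the hyperplane class on $X$ or on $\bP^n$, and also its pullbacks. We write $A(v)$ for the log discrepancy of a valuation on a smooth variety \cite{JM12}. A valuation is applied to sections of a line bundle by using a local generator at its center. For multiplier ideals $\cJ(\cdot)$ we refer to \cite[Chapter 9]{Laz04}.

\subsection{Stability thresholds}

Let $Y$ be $X$ or $\bP^n$ and let $v$ be a nontrivial valuation on $Y$ with $A(v)<\infty$. Put $N_m=h^0(Y,mH)$ and
\[
S_m(v)=\max\frac1{mN_m}\sum_{i=1}^{N_m}v(s_i),\qquad S(v)=\lim_{m\to\infty}S_m(v),
\]
where the maximum is over bases of $H^0(Y,mH)$. It is attained by any basis compatible with the filtration induced by $v$. Let $T(v)<\infty$ be the supremum of $v(s)/m$ over all $m\ge1$ and $0\ne s\in H^0(Y,mH)$. The stability threshold is
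\[
\delta(H)=\inf_v\frac{A(v)}{S(v)}.
\]
The infimum is attained \cite[Theorems C and E]{BJ20}, and $S$ is lower semicontinuous \cite[Proposition 3.13]{BJ20}. We also recall that any two filtrations of a finite dimensional vector space admit a common compatible basis \cite[\S3]{AZ22}.

The next lemma is a form of the K-polystability of $\bP^n$. We include a proof because we need it for arbitrary valuations.

\begin{lem}\label{lem:Pn}
Let $v$ be a valuation on $\bP^n$ with $A(v)<\infty$. Then $(n+1)S(v)\le A(v)$. If equality holds, then $v$ is monomial in suitable homogeneous coordinates.
\end{lem}

\begin{proof}
Choose coordinates $x_0,\dots,x_n$ such that $v(\sum c_ix_i)=\min\{v(x_i)\mid c_i\ne0\}$, and fix a monomial order. For $\alpha\in\bQ_{\ge0}^{n+1}$ let $G(\alpha)$ be the supremum of $v(s)/m$ over all $m\ge 1$ and all forms $s$ with $\ini(s)=x^{m\alpha}$. The function $G$ is concave and homogeneous of degree one, and $0\le G(\alpha)\le T(v)|\alpha|$. Use bases compatible with both $v$ and the monomial order. They show that $S(v)$ is at most the mean of $G$ on the standard simplex. With $\one=(1,\dots,1)$, Jensen's inequality gives
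\[
(n+1)S(v)\le G(\one),
\]
and equality forces $G$ to be linear on the open orthant.

We claim that for $\alpha\in\bN^{n+1}$,
\begin{equation}\label{eq:initial}
G(\alpha+\one)\le A(v)+\max\{v(s')\mid s'\text{ a form with }\ini(s')=x^\alpha\}.
\end{equation}
Let $\ini(s)=x^{m(\alpha+\one)}$ and $0<c<\frac1m$. On $\bA^{n+1}$ we have $x^\alpha\in\cJ(\ini(s)^c)$. Apply the restriction theorem to the total space of a Gr\"obner degeneration of $s$, for a weight vector representing the monomial order in degrees $\le\deg s$. It shows that $x^\alpha=\ini(s')$ for some form $s'\in\cJ(s^c)$. Since $v(s')\ge c\,v(s)-A(v)$, letting $c\to\frac1m$ proves the claim.

For $\alpha=0$ we get $G(\one)\le A(v)$, hence the first assertion. If equality holds there, then $G(\alpha)=\sum c_i\alpha_i$ on the open orthant, with $\sum c_i=A(v)$. Taking the unit vectors for $\alpha$ in \eqref{eq:initial} gives $c_i\le v(x_i)$. Thus $A(v)\le\sum v(x_i)$, and $v$ is monomial by \cite[Corollary 5.4]{JM12}.
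\end{proof}

\subsection{Models and arcs}

Let $\tau$ be the coordinate on $\bA^1$. A \emph{model} of a projective variety $Y$ is a variety $\cY$, projective over $\bA^1$, that is identified with $Y\times(\bA^1\setminus0)$ away from its central fibre $\cY_0$. A divisor is \emph{vertical} if it is supported on $\cY_0$. A \emph{vertical valuation} is a divisorial valuation $u$ of $\bC(Y)(\tau)$ with $u(\tau)=1$. When $\cY$ is normal, we identify a component $E\subseteq\cY_0$ of multiplicity $b$ with the vertical valuation $b^{-1}\ord_E$. If $v$ is a divisorial valuation on $Y$ with integer values, then its Gauss extension $\sum s_i\tau^i\mapsto\min_i(v(s_i)+i)$ is vertical and has multiplicity one.

Put $R_k=H^0(\bP^n,kH)\otimes\bC[\tau^{\pm1}]$. For a vertical valuation $u$ over $\bP^n$, let $A(u)\ge0$ be its log discrepancy with respect to the pair $(\bP^n\times\bA^1,\bP^n\times0)$. For the Gauss extension of $v$ this equals $A(v)$. If $g_0,\dots,g_n\in R_k$ and $J=\det(\partial g_i/\partial x_j)$, then
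\begin{equation}\label{eq:jacobian}
u(J)+A(u)\ge\sum_{i=0}^nu(g_i).
\end{equation}
Indeed, this says that $d\log\tau\wedge\bigwedge_{i\ge1}d\log(g_i/g_0)$ has at most a simple pole along the divisor of $u$. Equality holds if all $u(g_i)$ vanish and the residues of the $g_i/g_0$ are algebraically independent, since the residue of the form is then nonzero.

\begin{defn}
A \emph{polarized model} of $\bP^n$ is given by an integer $k\ge1$ and a finite dimensional subspace $V\subseteq R_k$ containing $H^0(\bP^n,kH)$. We let $\cP\subseteq\bP(V^*)\times\bA^1$ be the closure of the image of $\bP^n\times(\bA^1\setminus 0)$, and we put $\cL=\frac1k\cO_\cP(1)$. The \emph{potential} is the function
\[
\phi(u)=-\frac1k\min_{g\in V}u(g)\ge0
\]
on vertical valuations. The \emph{mass} of $u=b^{-1}\ord_E$ is $b\,(\cL^n\cdot E)$, computed on any normal model that dominates $\cP$ and contains $E$.
\end{defn}

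The masses add up to one. On a normal model dominating $\cP$ and $\bP^n\times\bA^1$ we have $\cL=H+D$, where $D$ is vertical and $u(D)=\phi(u)$ for all $u$.

We will use fields $K=\kappa(\!(\tau^{1/b})\!)$, where $b\ge1$ and $\kappa\supseteq\bC$ is algebraically closed. We write $O$ for the valuation ring and normalize the valuation by $\ord\tau=1$. An \emph{arc} is a vector $p\in O^{n+1}$, for some such $K$, with at least one coordinate a unit. We set $\phi(p)=-\frac1k\min_{g\in V}\ord g(p)$. An arc defines a morphism $\Spec O\to\cP$, and its \emph{center} is the closure of the image of the closed point. An arc or a vertical valuation is \emph{relevant} if its center on $\cP$ has dimension at least $n-1$.

\begin{defn}\label{defn:thickness}
A polarized model has \emph{thickness at most $t$} (for the fixed degree $d$) if the following holds for every relevant arc $p$. The number $a=t-d\phi(p)$ is nonnegative, and for all $g\in V$, $\xi\in O^{n+1}$ and $j\ge1$, the coefficient of $s^j$ in $\tau^{k\phi(p)}g(p+s\xi)$ has order at least $-ja$.
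\end{defn}

In particular, perturbing $p$ by a vector of order greater than $a$ does not change its center.

\begin{expl}\label{ex:monomial}
Let $0=w_0\le w_1\le\dots\le w_n$ be integers, let $k=1$, and let $V$ be spanned by the $x_i$ and the $\tau^{-w_i}x_i$. Then $\cP\cong\bP^n\times\bA^1$. Its central fibre is the Gauss extension of the monomial valuation with weights $w_i$, which has potential $0$ and mass $1$. For a relevant arc $p$, the maximum in $\phi(p)=\max_i(w_i-\ord p_i)$ is attained at all indices except at most one, so $\phi(p)\le w_1$. Hence the thickness is at most $(d-1)w_1+w_n$.
\end{expl}

\section{Stability thresholds under projection}\label{sec:projection}

Use coordinates $x_0,\dots,x_n,y$ on $\bP^{n+1}$ in which $f$ is monic of degree $d$ in $y$, and let $\pi\colon X\to\bP^n$ be the projection that forgets $y$. For a valuation $v$ on $X$, we write $v'$ for its restriction to $\bP^n$. We say that $v$ is \emph{unbranched} if the center of $v'$ is not contained in the branch divisor of $\pi$. Then $\pi$ is \'etale at the generic point of the center of $v$, and $A(v')=A(v)$. This section is devoted to the following result.

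\begin{thm}\label{thm:projection}
Let $v$ be an unbranched valuation on $X$ with $A(v)<\infty$.
\begin{enumerate}
\item We have $(n+1)(S(v)-S(v'))\le\frac{d-1}{\min\{n,d\}}A(v)$.
\item Suppose that $v$ is monomial in the local coordinates $x_1/x_0,\dots,x_n/x_0$, with weights $0\le w_1\le\dots\le w_n$. Then $(n+1)(S(v)-S(v'))\le\frac{d-1}d\bigl((d-1)w_1+w_n\bigr)$.
\end{enumerate}
\end{thm}

Until the proof of the theorem at the end of this section, $v$ is an unbranched divisorial valuation with integer values. We put $A=A(v)$ and let $u_0$ be the Gauss extension of $v'$.

\subsection{Models of small thickness}\label{sec:model}

\begin{prop}\label{prop:model}
For every $\eps>0$ there is a polarized model of thickness at most $\max\{1,\frac dn\}(A+\eps)$ for which $u_0$ has potential at most $\eps$ and mass at least $1-\eps$.
\end{prop}

The thickness will be controlled through the following criterion.

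\begin{lem}\label{lem:minors}
Consider a polarized model and a number $A'$. Suppose that for all $g_1,\dots,g_n\in V$, every $n\times n$ minor $J$ of $(\partial g_i/\partial x_j)$ satisfies
\begin{equation}\label{eq:minors}
\ord J(p)+n(k-1)\phi(p)\ge-A'
\end{equation}
for all arcs $p$. Then the thickness is at most $\max\{1,\frac dn\}A'$.
\end{lem}

\begin{proof}
Let $p$ be a relevant arc and put $a'=A'-n\phi(p)$. We first show that $a'\ge0$ and
\begin{equation}\label{eq:first derivative}
\ord\Bigl(\tau^{k\phi(p)}\frac{\partial g}{\partial x_j}(p)\Bigr)\ge-a'\qquad\text{for all $g\in V$ and all $j$.}
\end{equation}
Take $g_1,\dots,g_n\in V$ general and let $\gamma=\tau^{k\phi(p)}(g_1(p),\dots,g_n(p))\in O^n$. Then $\gamma_1$ is a unit. Since $p$ is relevant, the residues of $\gamma_2/\gamma_1,\dots,\gamma_n/\gamma_1$ are algebraically independent over $\bC$. Choose $\bC$-derivations $\partial_2,\dots,\partial_n$ of $\kappa$ dual to these residues, and let them act on $K$ coefficientwise.

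The $n\times(n+1)$ matrix $G=\tau^{k\phi(p)}(\partial g_i/\partial x_j)(p)$ satisfies $Gp=k\gamma$ by Euler's formula, and $G(\partial_ip)=\partial_i\gamma$ by the chain rule. The determinant
\[
\det(\gamma,\partial_2\gamma,\dots,\partial_n\gamma)=\gamma_1^n\det\bigl(\partial_i(\gamma_j/\gamma_1)\bigr)_{i,j\ge2}
\]
is a unit. Hence $G$ has a right inverse with entries in $O$, so its $n$ elementary divisors have order $\le0$. By \eqref{eq:minors} the sum of these orders is at least $-a'$. Therefore $a'\ge0$ and every entry of $G$ has order at least $-a'$. As $g_1$ is general, \eqref{eq:first derivative} follows by linearity.

Now fix $\xi\in O^{n+1}$ and write $\tau^{k\phi(p)}g(p+s\xi)=\sum_jc_j(g)s^j$. Let $\rho$ be the maximum of $-\frac1j\ord c_j(g)$ over $j\ge1$ and $g\in V$, and suppose that $\rho>a'$. Let $\rho'>\rho$ be rational and put $s=\zeta\tau^{\rho'}$ with $\zeta\in\kappa$. After enlarging $b$, the vector $p+s\xi$ is an arc with the same potential and the same center as $p$. So \eqref{eq:first derivative} applies to it and gives $\ord\sum_j jc_j(g)s^{j-1}\ge-a'$. Taking $\zeta$ general, we get
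\[
\ord c_j(g)+(j-1)\rho'\ge-a'\qquad\text{for all $j\ge1$ and all $g\in V$.}
\]
Letting $\rho'\to\rho$ gives $-\rho\ge-a'$, a contradiction. Thus $\rho\le a'$.

Finally, $t=\max\{1,\frac dn\}A'$ satisfies $t-d\phi(p)\ge a'$, because $\phi(p)\ge0$ and $a'\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
Let $\cR_m=\{g\in R_m\mid u_0(g)\ge0\}$. This $\bC[\tau]$-module is generated by the elements $\tau^{-v'(s)}s$ with $0\ne s\in H^0(\bP^n,mH)$. For a vertical valuation $u$ put
\[
\psi_m(u)=-\frac1m\min_{g\in\cR_m}u(g)=\frac1m\max_s\bigl(v'(s)-u(s)\bigr)\ge0.
\]
Then $\psi_m(u_0)=0$, and $\psi_{m_0}\le\psi_m$ when $m_0$ divides $m$. We claim that
\begin{equation}\label{eq:uniform}
\psi_e\le\psi_m+\frac Am\qquad\text{for all $e,m\ge1$.}
\end{equation}
Let $0\ne s\in H^0(\bP^n,eH)$ and $D=\frac me\ddiv(s)$. By Nadel vanishing and Castelnuovo--Mumford regularity, $\cJ(D)\otimes\cO(m)$ is globally generated. Subadditivity gives $\cO(-eD)\subseteq\cJ(D)^e$, hence $u(\cJ(D))\le u(D)$. So there is a form $s'$ of degree $m$ with $u(s')\le u(D)$ and $v'(s')\ge v'(D)-A$. This proves \eqref{eq:uniform}.

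Let $E_0$ be the divisor of $u_0$. The spaces $\cR_m/\tau\cR_m$ form a graded linear series on $E_0$ of volume one, and they define birational maps for $m\gg0$. By Fujita approximation \cite[Theorem 3.5]{LM09}, the moving self-intersection number of $\cR_m/\tau\cR_m$ is at least $(1-o(1))m^n$. Fix $m_0$ and elements $g_0,\dots,g_n\in\cR_{m_0}$ with $u_0(g_i)=0$ whose ratios $g_i/g_0$ have algebraically independent residues. By \eqref{eq:jacobian}, their Jacobian $J_0$ satisfies
\begin{equation}\label{eq:J0}
u(J_0)+A(u)+(n+1)m_0\psi_{m_0}(u)\ge0,\qquad\text{with equality at $u_0$.}
\end{equation}

Take an integer $q>(n+1)m_0$ and a multiple $m$ of $m_0$, both to be specified later. Let $\cW\to\bP^n\times\bA^1$ be a smooth model with simple normal crossing central fibre that contains $E_0$ and resolves the map given by $\cR_m$. It carries a semiample $\bQ$-divisor $\cL_m$ with potential $\psi_m$. Put $\beta(u)=q\psi_m(u)+A(u)$ and
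\[
\cA_l=\{g\in R_{l(q-n-1)}\mid u(g)+l\beta(u)\ge0\text{ for all components $u$ of $\cW_0$}\}.
\]
Then $\bigoplus_l\cA_l$ is the section ring of $K_\cW+(\cW_0)_{\rm red}-\cW_0+q\cL_m$. Since $\cW_0\sim0$ and $\cL_m$ is semiample, this divisor is $\bQ$-linearly equivalent to $K_\cW+\Delta$ for a klt pair $(\cW,\Delta)$. It is also big over $\bA^1$. By \cite[Theorem 1.2]{BCHM10}, for $l$ sufficiently divisible the ring $\cB=\bigoplus_j\c A_{jl}$ is generated over $\bC[\tau]$ by a finite dimensional subspace $V\subseteq\cA_l$. Put $k=l(q-n-1)$. As $\beta\ge0$, we may assume that $V$ contains $H^0(\bP^n,kH)$. We will show that this polarized model works.

Every component $u$ of $\cW_0$ satisfies $(q-n-1)\phi(u)\le\beta(u)$. Call $u$ \emph{active} if equality holds. By \eqref{eq:J0},
\[
J_0^{\,l}\cdot(\cR_m)^{l(q-(n+1)m_0)/m}\subseteq\cA_l.
\]
It follows that $u_0$ is active, so $\phi(u_0)=\frac A{q-n-1}$. Restricting this inclusion to $E_0$ shows that the mass of $u_0$ is at least $\bigl(\frac{q-(n+1)m_0}{q-n-1}\bigr)^n(1-o(1))$, where $o(1)\to0$ as $m\to\infty$.

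Since $\tau^{k\phi(u_0)}V\subseteq\cR_k$, we have $\phi\le\psi_k+\phi(u_0)$. Together with \eqref{eq:uniform}, this shows that every active $u$ satisfies
\begin{equation}\label{eq:active}
A(u)+(n+1)\phi(u)=q\bigl(\phi(u)-\psi_m(u)\bigr)\le A':=\Bigl(\frac q{q-n-1}+\frac qm\Bigr)A.
\end{equation}
Choose first $q\gg0$ and then $m\gg q$. Then $A'\le A+\eps$, and the conditions on the potential and the mass of $u_0$ hold.

It remains to verify \eqref{eq:minors}. Let $J$ be the minor that omits the variable $x_i$. Applying \eqref{eq:jacobian} to $x_i^k,g_1,\dots,g_n$ gives $u(J)\ge-A(u)-nk\phi(u)$. By \eqref{eq:active} and $\phi\ge0$,
\begin{equation}\label{eq:minor active}
u(J)+n(k-1)\phi(u)\ge-A'\qquad\text{for all active $u$.}
\end{equation}
Now $\cB$ is the intersection of the normal ring $\cB[\tau^{-1}]$ with finitely many discrete valuation rings, one for each component $u$ of $\cW_0$. On $\cA_{jl}$ the corresponding valuation is $u+jl\beta(u)$. Each localization of $\cB$ at a height one prime containing $\tau$ is one of these valuation rings \cite[Theorem 12.3]{Mat86}. If $u$ is not active, its valuation is positive on $\tau$ and on $V$, so it is centered at a maximal ideal, which has height $n+2$. Hence the conditions imposed by inactive components are redundant.

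By \eqref{eq:minor active}, $\tau^{eA'}J^e\in\cB$ for $e$ sufficiently divisible. This element is then a homogeneous polynomial in $V$ with coefficients in $\bC[\tau]$, which gives \eqref{eq:minors} for every arc. We conclude by Lemma \ref{lem:minors}.
\end{proof}

\subsection{An inequality on the dual graph}\label{sec:graph}

From now on we fix $0\le\eps<1$ and a polarized model of thickness at most $t$, for which $u_0$ has potential at most $\eps$ and mass at least $1-\eps$. Let $\cX$ be a smooth model of $X$ that maps to $\cP$ and to $X\times\bA^1$, and on which the Gauss extension of $v$ is a divisor $E_v$.

Call a component of $\cX_0$ \emph{big} if its image in $\cP$ has dimension $n$, and \emph{small} if the image has dimension $n-1$. The component $E_v$ is big. A vertical $\bQ$-divisor $N$ on $\cX$ is \emph{harmonic} if $(N\cdot E\cdot\cL^{n-1})=0$ for every small component $E$. The components of the geometric generic fibre of such an $E$ over its image are conjugate. So a harmonic divisor has degree zero on each of them, and also on each component of a general fibre.

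Let $p$ be an arc such that $f(p,y)=\prod_{i=1}^d(y-y_i)$ splits over $K$; note that $y_i\in O$. Each point $(p,y_i)$ gives a morphism $\Spec O\to\cX$. Given a vertical $\bQ$-divisor $N$, let $\chi_i$ be the order of its pullback by this morphism. Put
\begin{equation}\label{eq:aij}
a_{ij}=\ord(y_i-y_j)+\phi(p),\qquad\lambda_{ij}=\sum_{l=1}^d\min\{a_{il},a_{ij}\}.
\end{equation}
The smoothness of $X$ enters through the next lemma.

\begin{lem}\label{lem:disc}
If $N$ is harmonic, $p$ is relevant and $\lambda_{ij}>t$, then $\chi_i=\chi_j$.
\end{lem}

\begin{proof}
We may assume $y_i\ne y_j$. Put $a=t-d\phi(p)\ge0$. The hypothesis reads
\[
\sum_l\min\{\ord(y_i-y_l),\ord(y_i-y_j)\}>a.
\]
In particular $\ord(y_i-y_j)>0$. After enlarging $b$, we can choose $\omega\in O$ with $0<\ord\omega<\ord(y_i-y_j)$ such that all coefficients of the polynomial $f(p,y_i+\omega z)\in O[z]$ have order greater than $a$.

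The derivative $\partial f/\partial y$ vanishes at the reduction of $(p,y_i)$. As $X$ is smooth, some $\partial f/\partial x_l$ does not vanish there; let $\xi$ be the $l$-th unit vector. Hensel's lemma gives an element $s(z)\in O[\![z]\!]$, equal to a unit times $f(p,y_i+\omega z)$, with
\[
f(p+s(z)\xi,\,y_i+\omega z)=0.
\]
This defines a morphism from $\bD=\Spec O[\![z]\!]$ to $X\times\bA^1$. Its restrictions to the sections $z=0$ and $z=(y_j-y_i)/\omega$ are $(p,y_i)$ and $(p,y_j)$.

All coefficients of $s(z)$ have order greater than $a$. By Definition \ref{defn:thickness}, for every $g\in V$,
\[
\tau^{k\phi(p)}g(p+s(z)\xi)\equiv\tau^{k\phi(p)}g(p)\pmod{\tau^{1/b}O[\![z]\!]}.
\]
So the induced map $\bD\to\cP$ is a morphism, and it sends the closed point to the generic point of the center of $p$. The map from $\bD$ to $\cX$ is defined away from the closed point. It becomes a morphism on some $\bD'\to\bD$ obtained by finitely many point blowups.

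The center of $p$ has dimension at least $n-1$. Hence each exceptional curve of $\bD'$ either maps to a point, or covers a component of the geometric generic fibre of a small component of $\cX_0$. In both cases the pullback of $N$ has degree zero on it. The exceptional curves have negative definite intersection form, and $\{\tau=0\}\subseteq\bD$ is irreducible. It follows that the pullback of $N$ to $\bD'$ is a multiple of $\ddiv(\tau)$. Restricting to the two sections gives $\chi_i=\chi_j$.
\end{proof}

We also need some linear algebra. A \emph{cluster weight} is a family of real numbers $a_{ij}=a_{ji}\ge0$, for $1\le i\ne j\le d$, such that the minimum of $a_{ij},a_{il},a_{jl}$ is attained at least twice for all distinct $i,j,l$. We set $a_{ii}=\infty$ and define $\lambda_{ij}$ as in \eqref{eq:aij}. The associated \emph{Laplacian} is the symmetric operator $Q$ on $\bR^d$ with
\[
\langle Q\eta,\chi\rangle=\sum_{i<j}a_{ij}(\eta_i-\eta_j)(\chi_i-\chi_j).
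\]

\begin{lem}\label{lem:laplacian}
Let $(a_{ij})$ and $(a'_{ij})$ be cluster weights with Laplacians $Q$ and $Q'$.
\begin{enumerate}
\item Suppose $\chi\in\bR^d$ satisfies $\chi_i=\chi_j$ whenever $\lambda_{ij}>t$. Then $\chi$ is a sum of eigenvectors of $Q$ with eigenvalues in $[0,t]$.
\item Suppose that for all distinct $i,j,l$, two of the pairs $(a_{ij},a'_{ij})$, $(a_{il},a'_{il})$, $(a_{jl},a'_{jl})$ coincide. Then $Q$ and $Q'$ commute.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For each $s$, both $a_{ij}\ge s$ and $a_{ij}>s$ are equivalence relations. Consider a class $B$ of the first relation that splits into several classes of the second. Let $U_B$ be the space of vectors that are supported on $B$, have sum zero and are constant on these subclasses. Then $\bR^d$ is the orthogonal sum of the constant vectors and the spaces $U_B$. For $l\notin B$, the number $a_{il}$ does not depend on $i\in B$. From $(Q\eta)_i=\sum_{j\ne i}a_{ij}(\eta_i-\eta_j)$ we see that $Q$ acts on $U_B$ by the scalar
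\[
\lambda_B=s|B|+\sum_{l\notin B}a_{il}.
\]
We have $\lambda_{ij}\ge\lambda_B$ for distinct $i,j\in B$. So if $\lambda_B>t$, then $\chi$ is constant on $B$, hence orthogonal to $U_B$.

(2) The commutator is skew-symmetric. Its $(i,j)$ entry is the sum over $l\ne i,j$ of
\[
(a_{ij}a'_{il}-a_{il}a'_{ij})+(a_{il}a'_{jl}-a_{jl}a'_{il})+(a_{jl}a'_{ij}-a_{ij}a'_{jl}),
\]
and this expression vanishes when two of the pairs coincide.
\end{proof}

\begin{prop}\label{prop:resistance}
Let $N$ be a harmonic divisor with coefficient zero along $E_v$, and let $C\ge0$. Assume that $N\le C\cX_0$ along every big component. Then
\[
2(N\cdot\cL^n)+(N^2\cdot\cL^{n-1})\le(d-1)t+2dC\eps.
\]
\end{prop}

\begin{proof}
Let $Y\to\bP^n$ be the Galois closure of $\pi$ and let $e$ be its degree. On $Y$ we have $f=\prod(y-y_i)$ with $y_i\in H^0(Y,H)$, and the $y_i$ define maps $\sigma_i\colon Y\to X$ of degree $e/d$. Choose a projective resolution $\cY\to Y\times\bA^1$ on which these extend to morphisms $\sigma_i\colon\cY\to\cX$. We may assume that the union of $\cY_0$ and the divisors of the $y_i-y_j$ has simple normal crossings. Write $\cY_0=\sum b_\alpha E_\alpha$ and put
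\[
\mu_\alpha=\frac{b_\alpha}e(E_\alpha\cdot\cL^n),\qquad c_{\alpha\beta}=\frac{b_\alpha b_\beta}e(E_\alpha\cdot E_\beta\cdot\cL^{n-1})\quad(\alpha\ne\beta).
\]
These numbers are nonnegative, and $\sum\mu_\alpha=1$. They vanish unless $E_\alpha$ is relevant, so we only consider such $\alpha$.

For a vertical valuation $u$ over $Y$, set
\[
\chi_i(u)=u(\sigma_i^*N),\qquad a_{ij}(u)=u(y_i-y_j)+\phi(u).
\]
The $a_{ij}(u)$ form a cluster weight, with Laplacian $Q(u)$. Embedding the completion of $u$ into a field $K$ gives an arc with the same center and the same numbers $\chi_i$ and $a_{ij}$. So Lemmas \ref{lem:disc} and \ref{lem:laplacian}(1) give:
\begin{equation}\label{eq:spectrum}
\text{for relevant $u$, the vector $\chi(u)$ is a sum of eigenvectors of $Q(u)$ with eigenvalues $\le t$.}
\end{equation}

Write $\chi_\alpha$, $Q_\alpha$ and $a_{ij}(\alpha)$ for the values at $E_\alpha$. Since $\cY_0\sim0$, the projection formula yields
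\begin{equation}\label{eq:energy}
(N\cdot\cL^n)=\sum_\alpha\mu_\alpha\sum_i\chi_{\alpha,i},\qquad-(N^2\cdot\cL^{n-1})=\sum_{\alpha<\beta}c_{\alpha\beta}|\chi_\alpha-\chi_\beta|^2.
\end{equation}
The section $y_i-y_j$ gives $\cL\sim_\bQ\sum_\alpha a_{ij}(\alpha)b_\alpha E_\alpha+Z_{ij}$, where $Z_{ij}\ge0$ has no component in $\cY_0$. Intersecting with $\frac{b_\alpha}eE_\alpha\cdot\cL^{n-1}$, we find
\begin{equation}\label{eq:poisson}
\sum_{\beta\ne\alpha}c_{\alpha\beta}\bigl(a_{ij}(\beta)-a_{ij}(\alpha)\bigr)=\mu_\alpha-z_{\alpha ij},\qquad z_{\alpha ij}=\frac{b_\alpha}e(E_\alpha\cdot Z_{ij}\cdot\cL^{n-1}).
\end{equation}
If $z_{\alpha ij}\ne0$, then some component of $E_\alpha\cap Z_{ij}$ has image of dimension $n-1$ in $\cP$. The vertical monomial valuations $u$ along it are relevant and have $\chi(u)=\chi_\alpha$, while $a_{ij}(u)$ can be made arbitrarily large. By Lemma \ref{lem:disc},
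\begin{equation}\label{eq:z}
z_{\alpha ij}(\chi_{\alpha,i}-\chi_{\alpha,j})=0.
\end{equation}

Fix $t'>t$. By \eqref{eq:spectrum} we may define $\eta_\alpha=(t'-Q_\alpha)^{-1}\chi_\alpha$, where the inverse is taken on the sum of the eigenspaces with eigenvalue at most $t$. We claim that if $c_{\alpha\beta}>0$, then
\begin{equation}\label{eq:edge}
|\chi_\alpha-\chi_\beta|^2\ge\langle(Q_\beta-Q_\alpha)\eta_\alpha,\chi_\alpha\rangle+\langle(Q_\alpha-Q_\beta)\eta_\beta,\chi_\beta\rangle.
\end{equation}
Choose a component of $E_\alpha\cap E_\beta$ whose image in $\cP$ has dimension $n-1$. At its generic point each $y_i-y_j$ is a unit times a monomial in the equations of $E_\alpha$ and $E_\beta$. If three such elements have sum zero, then two of the monomials agree. So $Q_\alpha$ and $Q_\beta$ commute by Lemma \ref{lem:laplacian}(2), and it suffices to check \eqref{eq:edge} on each member of a common orthonormal eigenbasis.

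For one such eigenvector, let $\lambda,\lambda'$ be its eigenvalues for $Q_\alpha,Q_\beta$, and let $x,x'$ be the coordinates of $\chi_\alpha,\chi_\beta$ along it. The vertical monomial valuations along the chosen component are the rational points of a segment from $E_\alpha$ to $E_\beta$. They are relevant, and $\chi(u)$ and $Q(u)$ are affine on the segment. If $\max\{\lambda,\lambda'\}>t$, then by \eqref{eq:spectrum} the corresponding coordinate of $\chi(u)$ vanishes on a subinterval. Thus $x=x'=0$ and there is nothing to check. Otherwise $h=t'-\lambda$ and $h'=t'-\lambda'$ are positive, and
\[
(x-x')^2-\frac{\lambda'-\lambda}hx^2-\frac{\lambda-\lambda'}{h'}x'^2=hh'\Bigl(\frac xh-\frac{x'}{h'}\Bigr)^2\ge0.
\]
This proves \eqref{eq:edge}.

Multiply \eqref{eq:edge} by $c_{\alpha\beta}$ and sum. By \eqref{eq:energy}, \eqref{eq:poisson} and \eqref{eq:z},
\begin{align*}
-(N^2\cdot\cL^{n-1})&\ge\sum_\alpha\mu_\alpha\sum_{i<j}(\eta_{\alpha,i}-\eta_{\alpha,j})(\chi_{\alpha,i}-\chi_{\alpha,j})\\
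&\ge\frac1{t'}\sum_\alpha\mu_\alpha\sum_{i<j}(\chi_{\alpha,i}-\chi_{\alpha,j})^2.
\end{align*}
For the last step, let $\Pi$ be the orthogonal projection onto the vectors of sum zero. The inner sum on the first line is $d\langle\Pi\eta_\alpha,\Pi\chi_\alpha\rangle$, and $\Pi$ commutes with the nonnegative operator $Q_\alpha$. We conclude that
\[
2(N\cdot\cL^n)+(N^2\cdot\cL^{n-1})\le\sum_\alpha\mu_\alpha\Bigl(2\sum_i\chi_{\alpha,i}-\frac1{t'}\sum_{i<j}(\chi_{\alpha,i}-\chi_{\alpha,j})^2\Bigr).
\]

If $E_\alpha$ lies over $u_0$, then $\sigma_i(E_\alpha)=E_v$ for some $i$, so $\chi_{\alpha,i}=0$. The bracket is then at most $\sum_{j\ne i}(2\chi_{\alpha,j}-\chi_{\alpha,j}^2/t')\le(d-1)t'$. The remaining $\mu_\alpha$ have sum at most $\eps$. If such a $\mu_\alpha$ is nonzero, then all the $\sigma_i(E_\alpha)$ are big and the bracket is at most $2dC$. Letting $t'\to t$ finishes the proof.
\end{proof}

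\subsection{Counting sections}\label{sec:count}

We keep the notation and assumptions of Subsection \ref{sec:graph}.

\begin{prop}\label{prop:count}
Let $c\ge T(v)$ be an integer. Then
\[
S(v)-S(v')\le\frac{(d-1)t}{d(n+1)}+(c+1)\eps.
\]
\end{prop}

\begin{proof}
Let $L=k\cL$, a line bundle on $\cX$ generated by $V$, and let $W=kc(\cX_0-E_v)$. For $M\gg0$ we bound
\[
\ell(M)=\dim_\bC H^0(\cX,ML+MW)/H^0(\cX,ML)
\]
from below and from above.

Both modules contain $\Lambda=H^0(X,kMH)\otimes\bC[\tau]$. Since $\phi\ge0$ and $c\ge T(v)$, the first also contains $\tau^{-v(s)}s$ for every nonzero $s\in H^0(X,kMH)$. So its quotient by $\Lambda$ has dimension at least $kM\,h^0(X,kMH)\,S_{kM}(v)$.

Write an element of $H^0(\cX,ML)$ as $\sum_{j=0}^{d-1}s_jy^j$ with $s_j\in R_{kM-j}$. Its value is at least $-kM\eps$ at every extension of $u_0$. As $v$ is unbranched, the Vandermonde determinant of the roots of $f$ is a unit over $u_0$. Hence $u_0(s_j)\ge-kM\eps$ for all $j$, and
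\[
\dim_\bC H^0(\cX,ML)/\Lambda\le\sum_{j=0}^{d-1}h^0(\bP^n,(kM-j)H)\bigl((kM-j)S_{kM-j}(v')+kM\eps\bigr).
\]
Subtracting, we obtain
\begin{equation}\label{eq:lower}
\ell(M)\ge\bigl(S(v)-S(v')-\eps\bigr)\frac{d(kM)^{n+1}}{n!}-o(M^{n+1}).
\end{equation}

For the upper bound, cut $\cX$ by general members of $V$. This gives smooth varieties $\cX=\cX^{(n)}\supseteq\dots\supseteq\cX^{(1)}=\cC$, where $\cX^{(j)}\to\bA^1$ has connected fibres of dimension $j$. Let $W_j=MW|_{\cX^{(j)}}$ and
\[
h_j(m)=h^0\bigl(W_j,\cO_{W_j}(mL+MW)\bigr)\qquad(0\le m\le M).
\]
Then $\ell(M)\le h_n(M)$ and $h_j(m)\le h_j(m-1)+h_{j-1}(m)$. The divisor $W_j$ does not contain the component $E_v\cap\cX^{(j)}$ of the central fibre, so $H^0(\cX^{(j)},W_j)=\bC[\tau]$. Hence $h_j(0)$ is at most the length of the torsion of $H^1(\cX^{(j)},\cO)$, which does not depend on $M$. By induction,
\begin{equation}\label{eq:cut}
\ell(M)\le\sum_{m=1}^M\binom{M-m+n-2}{n-2}h_1(m)+O(M^{n-2}).
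\end{equation}

By Zariski's lemma, the components of $W|_\cC$ have negative definite intersection form. By Lemma \ref{lem:surface} below, for each $1\le m\le M$ there is a divisor $0\le\Phi\le MW|_\cC$ with
\[
h_1(m)\le m(L\cdot\Phi)+\tfrac12(\Phi^2)+O(M),
\]
uniformly in $m$. By Bertini's theorem, each big component of $\cX_0$ meets $\cC$ in an integral curve. The other components of $\cC_0$ are $L$-trivial: they are components of general fibres of the small components of $\cX_0$. By negative definiteness, there is a harmonic divisor $N$ such that $kmN|_\cC-\Phi$ is supported on these $L$-trivial curves. As $N$ has degree zero on each of them, replacing $\Phi$ by $kmN|_\cC$ preserves $(L\cdot\Phi)$ and does not decrease $(\Phi^2)$.

Proposition \ref{prop:resistance} applies to $N$ with $C=cM/m$. It gives
\begin{align*}
h_1(m)&\le\tfrac12k^{n+1}m^2\bigl(2(N\cdot\cL^n)+(N^2\cdot\cL^{n-1})\bigr)+O(M)\\
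&\le k^{n+1}\bigl(\tfrac12(d-1)tm^2+dc\eps Mm\bigr)+O(M).
\end{align*}
Substituting this into \eqref{eq:cut}, we get
\[
\ell(M)\le(kM)^{n+1}\Bigl(\frac{(d-1)t}{(n+1)!}+\frac{dc\eps}{n!}\Bigr)+O(M^n).
\]
Comparison with \eqref{eq:lower} proves the proposition.
\end{proof}

The lemma used above is a variant of Laufer's computation sequences \cite{Lau72}.

\begin{lem}\label{lem:surface}
Let $W$ be an effective divisor on a smooth surface. Assume that its components are projective and have negative definite intersection form. Then there is a constant $C_W$ with the following property. For every line bundle $B$ and every $M\ge1$, some divisor $0\le\Phi\le MW$ satisfies
\[
h^0(\cO_{MW}(B+MW))\le(B\cdot\Phi)+\tfrac12(\Phi^2)+C_WM.
\]
\end{lem}

\begin{proof}
Put $h(\Phi)=h^0(\cO_\Phi(B+\Phi))$. For a component $E$ of $W$, we have
\[
h(\Phi+E)\le h(\Phi)+h^0(\cO_E(B+\Phi+E)).
\]
Start from $\Phi=0$. As long as some component $E\le MW-\Phi$ has $e:=((B+\Phi)\cdot E)>0$, add it to $\Phi$. Since $(E^2)\le-1$, such a step increases $h$ by at most $e$. It increases $(B\cdot\Phi)+\frac12(\Phi^2)$ by $e+\frac12(E^2)$. There are $O(M)$ steps, so the final $\Phi$ satisfies $h(\Phi)\le(B\cdot\Phi)+\frac12(\Phi^2)+C_WM$.

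Now let $\Phi\le\Phi'\le MW$ with $\Phi'\ne\Phi$. Some component $E$ of $\Phi'-\Phi$ has $((\Phi'-\Phi)\cdot E)<0$. Then $((B+\Phi')\cdot E)<0$, so $h(\Phi')\le h(\Phi'-E)$. By induction $h(MW)\le h(\Phi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:projection}]
Suppose first that $v$ is divisorial, and rescale it to have integer values. Part (1) follows from Propositions \ref{prop:model} and \ref{prop:count} by letting $\eps\to0$. Part (2) follows from Example \ref{ex:monomial} and Proposition \ref{prop:count} with $\eps=0$.

A quasi-monomial valuation $v$ satisfies $v_1\le v\le(1+\eps)v_1$, where $v_1$ is obtained by lowering its nonzero weights to nearby rational numbers. So both parts extend to quasi-monomial valuations.

An arbitrary $v$ is the limit of its retractions $v_\iota$ to the cones of quasi-monomial valuations on log resolutions \cite[\S\S4--5]{JM12}. These satisfy $v_\iota\le v$ and $A(v_\iota)\le A(v)$. In particular they are unbranched, and $S(v_\iota')\le S(v')$. Part (1) now follows from the lower semicontinuity of $S$.
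\end{proof}

\section{Applications}\label{sec:application}

\subsection{Lower bounds}

\begin{thm}\label{thm:lower}
Every valuation $v$ on $X$ with $A(v)<\infty$ satisfies
\[
(n+1)S(v)\le\Bigl(1+\frac{d-1}{\min\{n,d\}}\Bigr)A(v).
\]
Thus $\delta(H)\ge\frac{n(n+1)}{n+d-1}$ if $d\ge n$, and $\delta(H)\ge\frac{d(n+1)}{2d-1}$ if $d\le n$.
\end{thm}

\begin{proof}
Let $z$ be a closed point in the center of $v$. A general line through $z$ meets $X$ in $d$ distinct points. Let $\pi$ be the projection from a point of this line outside $X$. Then $\pi(z)$ is not on the branch divisor, so $v$ is unbranched. Now add Theorem \ref{thm:projection}(1) to the inequality of Lemma \ref{lem:Pn} for $v'$.
\end{proof}

\subsection{Generalized Eckardt points}

To analyze the case of equality we use a flag of hyperplane sections, as in \cite[\S4.2]{AZ22}.

\begin{lem}\label{lem:flag}
Let $z\in X$ and let $h_1,\dots,h_n$ be local coordinates at $z$. Assume that $h_1,\dots,h_{n-1}$ define hyperplane sections whose intersection is an integral curve. Let $v$ be monomial in these coordinates, with $v(h_i)=e_i\ge0$. Then
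\[
(n+1)S(v)\le e_1+\dots+e_{n-1}+de_n.
\]
In particular $(n+1)S(\ord_z)\le n+d-1$. Equality holds here if and only if $z$ is a generalized Eckardt point.
\end{lem}

\begin{proof}
For a section $s$, let $\nu(s)$ be the lexicographically smallest exponent in its expansion in $h_1,\dots,h_n$. The associated Okounkov body of $H$ contains the origin, the first $n-1$ unit vectors and $d$ times the last one. Its volume is $d/n!$ by \cite[Theorem A]{LM09}, so it is the simplex with these vertices. Its barycenter is $\frac1{n+1}(1,\dots,1,d)$. Since $v(s)\le\sum e_i\nu_i(s)$, bases compatible with both $v$ and $\nu$ give the first inequality. The second follows by taking general hyperplanes through $z$.

At a generalized Eckardt point, the equality $(n+1)S(\ord_z)=n+d-1$ is computed in \cite[\S4.4]{AZ22}. Conversely, assume that it holds. If $T(\ord_z)<d$, then the bound $\ord_z(s)\le\min\{|\nu(s)|,T(\ord_z)\deg s\}$ would make the inequality strict. So $T(\ord_z)\ge d$.

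Let $\Sigma$ be a very general two dimensional linear section of $X$ through $z$, and blow up $z\in\Sigma$, with exceptional curve $E$. Then $H-dE$ is pseudo-effective and orthogonal to the nef and big class $H-E$. By the Hodge index theorem, the positive part of its Zariski decomposition is numerically trivial. Thus $H-dE\equiv\sum a_iL_i$, where $a_i>0$ and the $L_i$ are curves orthogonal to $H-E$. These are strict transforms of lines through $z$, so they are disjoint and $(L_i^2)=1-d$. Intersecting with $L_i$ gives $a_i=1$, and intersecting with $H$ shows that there are $d$ of them.

The tangent plane section of $\Sigma$ at $z$ is therefore a union of $d$ lines through $z$. Since $\Sigma$ is general, the tangent hyperplane section of $X$ has multiplicity $d$ at $z$.
\end{proof}

\begin{thm}\label{thm:sharp}
Assume that $d\ge\max\{n,3\}$. Then $\delta(H)\ge\frac{n(n+1)}{n+d-1}$, with equality if and only if $X$ has a generalized Eckardt point. In that case the valuations computing $\delta(H)$ are exactly the positive multiples of $\ord_z$, where $z$ runs over these points.
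\end{thm}

\begin{proof}
The inequality is Theorem \ref{thm:lower}. By Lemma \ref{lem:flag}, the valuation $\ord_z$ attains the bound exactly when $z$ is a generalized Eckardt point. As $\delta(H)$ is computed by some valuation, it remains to show that a valuation $v$ with
\begin{equation}\label{eq:equality}
(n+1)S(v)=\Bigl(1+\frac{d-1}n\Bigr)A(v)
\end{equation}
is a multiple of some $\ord_z$.

Choose $z$ and $\pi$ as in the proof of Theorem \ref{thm:lower}. Both inequalities used there must be equalities. By Lemma \ref{lem:Pn}, $v'$ is monomial in some coordinates $x_0,\dots,x_n$, with weights $0=w_0\le w_1\le\dots\le w_n$. After a linear change of the coordinates of weight zero, we may assume that $\pi(z)=[1:0:\dots:0]$. The functions $x_i/x_0$ are then local coordinates at $z$. Since $A(v)=\sum w_i=\sum v(x_i)$, the valuation $v$ is monomial in them. By \eqref{eq:equality} and Theorem \ref{thm:projection}(2), we have $(d-1)w_1+w_n\ge\frac dn\sum w_i$, that is,
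\[
w_n-w_1\ge\frac dn\sum_{i=1}^n(w_i-w_1).
\]
If $d>n$, this forces $w_1=\dots=w_n$, so $v$ is a multiple of $\ord_z$.

If $d=n$, it only gives $w_1=\dots=w_{n-1}$. In this case $n\ge3$, so $H$ generates the Picard group and the hyperplane section $\{x_n=0\}$ is integral. It is smooth at $z$. Its intersection with $n-2$ general hyperplanes through $z$ is then an integral curve, smooth at $z$. Take $h_1=x_n/x_0$, let $h_2,\dots,h_{n-1}$ define these hyperplanes, and complete them to local coordinates by a function $h_n$. In these coordinates $v$ is monomial with weights $(w_n,w_1,\dots,w_1)$. Lemma \ref{lem:flag} gives
\[
(n+1)S(v)\le A(v)+(d-1)w_1.
\]
Together with \eqref{eq:equality} this yields $nw_1\ge A(v)$, so again $w_1=\dots=w_n$.
\end{proof}

\subsection{Fano hypersurfaces}

Dividing by the index, we obtain the following.

\begin{cor}\label{cor:fano}
Let $X\subseteq\bP^{n+1}$ be a smooth Fano hypersurface of degree at least three.
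\begin{enumerate}
\item If $X$ has index one, then $\delta(X)\ge\frac{n+1}2$.
\item If $X$ has index two, then $\delta(X)\ge\frac{n(n+1)}{4n-2}$.
\end{enumerate}
In both cases equality holds if and only if $X$ has a generalized Eckardt point. \qed
\end{cor}

The Fermat hypersurface has generalized Eckardt points in every degree, for instance $[1:\zeta:0:\dots:0]$ with $\zeta^d=-1$. So equality does occur in Theorem \ref{thm:sharp} and Corollary \ref{cor:fano}. For $d\le n$, the same example and Theorem \ref{thm:lower} show that the infimum of $\delta(H)$ over all smooth hypersurfaces of degree $d$ lies between $\frac{d(n+1)}{2d-1}$ and $\frac{n(n+1)}{n+d-1}$. The ratio of these two numbers is
\[
1-\frac{(d-1)(n-d)}{n(2d-1)}\ge1-\frac{n-d}{2n},
\]
which gives the asymptotic statement in the introduction.

\begin{rem}
Example \ref{ex:sharp} shows that the constant in Theorem \ref{thm:projection}(1) cannot be improved when $d<n$. To reach \eqref{eq:sharp} in that range by this method, one would have to prove that $A(v')-(n+1)S(v')$ is large whenever $(n+1)(S(v)-S(v'))$ exceeds $\frac{d-1}nA(v)$, by at least the amount of the excess. We have not been able to do this.
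\end{rem}

\begin{thebibliography}{BCHM10}

\bibitem[AZ22]{AZ22} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15; arXiv:2003.13788.

\bibitem[AZ23]{AZ23} H.~Abban and Z.~Zhuang, \emph{Seshadri constants and K-stability of Fano manifolds}, Duke Math. J. \textbf{172} (2023), 1109--1144.

\bibitem[Ber19]{Ber19} R.~J. Berman, \emph{From Monge--Amp\`ere equations to envelopes and geodesic rays in the zero temperature limit}, Math. Z. \textbf{291} (2019), 365--394.

\bibitem[BCHM10]{BCHM10} C.~Birkar, P.~Cascini, C.~D. Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BJ20]{BJ20} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[BFJ16]{BFJ16} S.~Boucksom, C.~Favre and M.~Jonsson, \emph{Singular semipositive metrics in non-Archimedean geometry}, J. Algebraic Geom. \textbf{25} (2016), 77--139.

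\bibitem[CP02]{CP02} I.~Cheltsov and J.~Park, \emph{Total log canonical thresholds and generalized Eckardt points}, Sb. Math. \textbf{193} (2002), 779--789; arXiv:math/0003121.

\bibitem[CDS15]{CDS15} X.~Chen, S.~Donaldson and S.~Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds, I--III}, J. Amer. Math. Soc. \textbf{28} (2015), 183--278.

\bibitem[dFEM03]{dFEM03} T.~de Fernex, L.~Ein and M.~Musta\c{t}\u{a}, \emph{Bounds for log canonical thresholds with applications to birational rigidity}, Math. Res. Lett. \textbf{10} (2003), 219--236.

\bibitem[Fuj19]{Fuj19} K.~Fujita, \emph{K-stability of Fano manifolds with not small alpha invariants}, J. Inst. Math. Jussieu \textbf{18} (2019), 519--530.

\bibitem[FO18]{FO18} K.~Fujita and Y.~Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

\bibitem[JM12]{JM12} M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

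\bibitem[Lau72]{Lau72} H.~B. Laufer, \emph{On rational singularities}, Amer. J. Math. \textbf{94} (1972), 597--608.

\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, Berlin, 2004.

\bibitem[LM09]{LM09} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

\bibitem[LX26]{LX26} K.~Liu and H.~Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}, preprint (2026), arXiv:2611.38927.

\bibitem[LXZ22]{LXZ22} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

\bibitem[Mat86]{Mat86} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Puk02]{Puk02} A.~V. Pukhlikov, \emph{Birationally rigid Fano hypersurfaces}, Izv. Math. \textbf{66} (2002), 1243--1269.

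\bibitem[Tia15]{Tia15} G.~Tian, \emph{K-stability and K\"ahler--Einstein metrics}, Comm. Pure Appl. Math. \textbf{68} (2015), 1085--1156.

\bibitem[XZ26]{XZ26} C.~Xu and Z.~Zhuang, \emph{Open problems in K-stability of Fano varieties}, preprint (2026), arXiv:2601.15576.

\bibitem[Zha93]{Zha93} S.~Zhang, \emph{Admissible pairing on a curve}, Invent. Math. \textbf{112} (1993), 171--193.

\end{thebibliography}

\end{document}
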